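# A short proof of the Kar–Sini enclosure theorem for elastic far fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kar and Sini proved that any one of the four blocks (pp, ps, sp, ss) of the elastic far field at a fixed frequency yields the convex hull, and some non-convex parts, of a Lipschitz inclusion or cavity. We give a short proof that treats all four blocks, both kinds of obstacle, and both linear and logarithmic phases at once. It rests on one energy identity and Rellich's compactness theorem. It needs no $L^p$ gradient estimates, boundary integral equations or Carleman estimates. It also removes two hypotheses and gives the exact order of the indicator functions.

## 1. Introduction

### Previous results

The enclosure method is due to Ikehata [7]. One probes an obstacle with a complex geometrical optics (CGO) solution, which is exponentially large on one side of a surface and exponentially small on the other. Solutions adapted to spheres were constructed with Carleman estimates by Kenig, Sjöstrand and Uhlmann [11], and for elasticity by Uhlmann and Wang [16]. Kar and Sini [10, Theorems 4.1 and 4.2] justified the method for a single block of the elastic far field. I know of no other proof of their theorem.

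At positive frequency, the main difficulty is that the $L^2$ norm of the scattered field enters the energy identity with the wrong sign. Earlier proofs control it by a quantitative gain of regularity.

- For penetrable obstacles, Sini and Yoshida [15] (acoustics), Kuan [13] (plane elasticity) and Kar and Sini use duality and a Meyers-type $L^p$ estimate.
- For impenetrable obstacles, [15] and [10] invert layer potentials in negative-order Sobolev spaces on a Lipschitz boundary, and exclude interior eigenvalues.
- Ikehata [8] later found a more elementary argument for scalar impenetrable obstacles. It uses $H^2$ regularity and needs a $C^{1,1}$ boundary.

In addition, [10] estimates the CGO solutions in $L^2$ and $L^q$, case by case, in boundary charts.

### What is new

The proof below makes three simplifications.

1. **No gain of regularity is needed.** The normalized probes tend weakly to zero in $H^1$, so their scattered fields tend strongly to zero in $L^2$. This works equally for inclusions and cavities.
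2. **All four blocks are one case.** Every probe has a trace-free leading strain. For the mixed blocks, the pressure and shear probes agree to leading order, up to sign.
3. **The spherical probes come from an ODE**, by separation of variables.

The resulting theorem is stronger than that of [10]. It needs no sign condition on the jump of $3\lambda+2\mu$ and no eigenvalue condition, and it determines each indicator up to constant factors.

Several ideas are borrowed. The completion of the square in Proposition 3 goes back to Kang, Seo and Sheen [9] and Ikehata [6]. Treating frequency terms as compact perturbations is standard in the factorization and monotonicity methods [12, 5]. Garde, Hyvönen and Pohjola [4] use divergence-free fields to isolate the shear modulus in elastostatics. Lemma 4 is the classical Liouville–Green expansion [14], and Section 5 is a standard Runge argument.

No result of [10] is used. Section 3 proves the theorem, Section 4 constructs the probes, and Section 5 computes the indicators from the data.

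## 2. Setting and statement

The products $a\cdot b$ and $E:E'$ are bilinear. Constants $c,C>0$ do not depend on the parameters $\tau$ and $t$ introduced below. We write $X\asymp Y$ if $cY\le X\le CY$ for all large $\tau$.

### The obstacle

Let $D\subset\mathbb R^3$ be a nonempty bounded open Lipschitz set with $\mathbb R^3\setminus\overline D$ connected. Let $\kappa>0$ be the frequency. Write
$$\varepsilon(u)=\tfrac12(\nabla u+\nabla u^T),\qquad AE=\lambda(\operatorname{tr}E)\,\mathrm{Id}+2\mu E .$$
Outside $D$ the density is $n=1$, and $\lambda,\mu$ equal constants with $\mu_0>0$ and $3\lambda_0+2\mu_0>0$. Let $A_0$ be the corresponding constant tensor, and put $\mu_D=\mu-\mu_0$. Inside $D$ there are two cases.

- **Inclusion.** Here $n=1$, the coefficients $\lambda,\mu$ are real, measurable and bounded, and $\mu$ and $3\lambda+2\mu$ have positive lower bounds. In the part of $D$ near $\partial D$, either $\mu_D\ge c$ (positive jump) or $\mu_D\le-c$ (negative jump).
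- **Traction-free cavity.** We put $\lambda=\mu=n=0$ in $D$. Then $\mu_D=-\mu_0$ in $D$, which is a negative jump.

We read the strict inequalities of [10] as uniform ones, as the proof there does. Section 6 shows that the theorem can fail if the jump is not uniform.

An *incident field* is a solution of $\operatorname{div}A_0\varepsilon(v)+\kappa^2v=0$ near $\overline D$. Put $\gamma_p=\lambda_0+2\mu_0$, $\gamma_s=\mu_0$ and $\kappa_j=\kappa/\sqrt{\gamma_j}$. Then $v=v_p+v_s$, where
$$v_p=-\kappa_p^{-2}\nabla\operatorname{div}v,\qquad v_s=\kappa_s^{-2}\operatorname{curl}\operatorname{curl}v .\tag{1}$$
We call $v$ a *$j$-wave* if $v=v_j$. Equivalently, $(\Delta+\kappa_j^2)v=0$ and $v$ is curl-free ($j=p$) or divergence-free ($j=s$).

Let $w$ be the radiating field scattered from $v$. Let $Tu=(A_0\varepsilon(u))\nu$ be the traction taken from outside $D$, where $\nu$ is the outer normal. For a second incident field $v'$, put
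$$I(v,v')=\int_{\partial D}\big(w\cdot\overline{Tv'}-\overline{v'}\cdot Tw\big)\,ds .$$
This is the indicator of [10]. If $v$ is a $j$-wave and $v'$ is an $l$-wave, it can be computed from the $(j,l)$ block of the far field alone (Proposition 6).

### The probes

Let $t\in\mathbb R$. The phase $\Phi$ is one of the following.

- **Linear:** $\Phi=x\cdot\rho-t+ix\cdot\rho^\perp$, with $\rho,\rho^\perp$ orthonormal. In this case put $\omega=\rho$.
- **Logarithmic:** $\Phi=t-\log|x-x_0|-i\psi$. Here $\omega$ is a unit vector, the line $x_0+\mathbb R\omega$ misses $\overline D$, and $\psi$ is the angle between $x-x_0$ and $\omega$.

Put $\zeta=\nabla\Phi$. In the linear case, $\zeta=\rho+i\rho^\perp$. In the logarithmic case, let $\ell$ be the distance to the line and let $z=(x-x_0)\cdot\omega+i\ell$. Then $\Phi=t-\log z$ and $\zeta=-(\omega+i\nabla\ell)/z$. In both cases, on $\overline D$,
$$\zeta\cdot\zeta=0,\qquad \zeta\cdot\omega\ne0 .\tag{2}$$
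In particular, $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are orthogonal and nonzero. Put
$$m=\|e^{\tau\Phi}\|_{L^2(D)},\qquad \delta=\max_{\overline D}\operatorname{Re}\Phi .$$
Thus $\delta=h_D(\rho)-t$ or $\delta=t-d_D(x_0)$, where $h_D(\rho)=\sup_D x\cdot\rho$ and $d_D(x_0)=\inf_D\log|x-x_0|$.

For a scalar or vector family $f$, write $f\simeq_N b$ if
$$f=e^{\tau\Phi}(b+\tau^{-1}b_1+r),\qquad \|\partial^\alpha r\|_{L^2(D)}\le C\tau^{|\alpha|-2}\quad(|\alpha|\le N).$$
Here $b,b_1$ are smooth near $\overline D$ and independent of $\tau$, and $b,b_1,r$ are independent of $t$. The relation is linear. By the product rule, for $N\ge1$,
$$f\simeq_N b\quad\Longrightarrow\quad \tau^{-1}\partial_kf\simeq_{N-1}\zeta_kb\quad\text{and}\quad\tau^{-1}f\simeq_N0 .\tag{3}$$

**Theorem 1.** *The following holds for either kind of obstacle, either phase, all $t$, and all large $\tau$.*

**(a)** *For $j\in\{p,s\}$, let $U_j$ be a scalar solution of $(\Delta+\kappa_j^2)U_j=0$ near $\overline D$. Suppose that $U_j\simeq_2a$, with $a$ nowhere zero on $\overline D$. Let $v=\nabla U_p$ if $j=p$, and $v=\operatorname{curl}(U_s\beta)$ if $j=s$, where $\beta$ is a real unit vector. Then $I_{jj}=I(v,v)$ satisfies*
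$$|I_{jj}|\asymp\tau^4m^2,\qquad c\,\tau\, e^{2\tau\delta}\le|I_{jj}|\le C\tau^3e^{2\tau\delta}.$$

**(b)** *Let $u=V+\nabla g$ be an incident field with $V\simeq_3b$ and $g\simeq_2b'$, where $\zeta\cdot b$ is nowhere zero on $\overline D$. Then for all $j,l\in\{p,s\}$, the indicator $I_{jl}=I(u_j,u_l)$ satisfies*
$$|I_{jl}|\asymp\tau^6m^2,\qquad c\,\tau^3e^{2\tau\delta}\le|I_{jl}|\le C\tau^5e^{2\tau\delta}.$$

*Thus each indicator decays exponentially if $\delta<0$, grows exponentially if $\delta>0$, and lies between the stated powers of $\tau$ if $\delta=0$. In every case*
$$\lim_{\tau\to\infty}\frac{\log|I_{jl}|}{2\tau}=\delta .$$

This contains Theorems 4.1 and 4.2 of [10], with the same powers of $\tau$ and for the same probes. The scalar probes of [10, Proposition 3.1] have the form in (a). The probes of [10, Proposition 3.4] have the form in (b), once constant factors are absorbed into $V,g$ and the $\tau^{-2}$ terms into the remainders. Their leading amplitude $b$ is chosen as a nowhere vanishing multiple of $\omega$, so $\zeta\cdot b\neq0$ by (2).

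## 3. Proof of Theorem 1

### The forward problem

Put $Q=A-A_0$ and
$$\mathcal A(u,\phi)=\int_{\mathbb R^3}\big(A\varepsilon(u):\varepsilon(\bar\phi)-\kappa^2n\,u\cdot\bar\phi\big),$$
$$\mathcal Q(u,\phi)=\int_D\big(Q\varepsilon(u):\varepsilon(\bar\phi)-\kappa^2(n-1)\,u\cdot\bar\phi\big).$$
Then $\mathcal A_0=\mathcal A-\mathcal Q$ is the form of the background medium.

Fix a ball $B\supset\overline D$. For a cavity, extend $w$ into $D$ by a fixed bounded linear extension operator $H^1(B\setminus\overline D)\to H^1(B)$. For both kinds of obstacle, the weak form of the scattering problem is
$$\mathcal A(w,\phi)=-\mathcal Q(v,\phi)\qquad\text{for all compactly supported }\phi\in H^1(\mathbb R^3).\tag{4}$$
For a cavity the right side equals $\int_{\partial D}Tv\cdot\bar\phi$, so (4) expresses $Tw=-Tv$.

As in [10], we use the standard well-posedness of this problem (see [2, Section 2] and the last remark of Section 6): the map $v\mapsto w$ is linear, and
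$$\|w\|_{H^1(B)}\le C\|v\|_{H^1(D)} .\tag{5}$$

Let $\phi$ be smooth, compactly supported, and equal to $v'$ near $\overline D$. Apply Green's formula inside $D$ to the first term of $I(v,v')$, and outside $D$ to the second. This gives $I(v,v')=\mathcal A_0(w,\phi)$. By (4),
$$I(v,v')=-\mathcal Q(v+w,v').\tag{6}$$
In particular, $|I(v,v')|\le C\|v\|_{H^1(D)}\|v'\|_{H^1(D)}$.

### The weight

**Lemma 2.**

1. *$c\,\tau^{-3}e^{2\tau\delta}\le m^2\le C\tau^{-1}e^{2\tau\delta}$ for large $\tau$.*
2. *$e^{\tau\Phi}/m\to0$ uniformly on compact subsets of $D$.*
3. *If $f\simeq_0b$, then $\|f-e^{\tau\Phi}b\|_{L^2(D)}=o(m)$.*

*Proof.* Changing $t$ multiplies $e^{\tau\Phi}$, $f$, $m$ and $e^{\tau\delta}$ by the same factor, so assume $\delta=0$. Choose $x_*\in\overline D$ with $\operatorname{Re}\Phi(x_*)=0$. On $D\cap B(x_*,1/\tau)$ we have $|e^{\tau\Phi}|\ge c$. This set has volume at least $c\tau^{-3}$ because $D$ is Lipschitz, which gives the lower bound. Integrating over the level sets of $\operatorname{Re}\Phi$, which are planes or spheres, gives $m^2\le C\int_{-\infty}^0e^{2\tau\xi}\,d\xi\le C/\tau$.

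The function $\operatorname{Re}\Phi$ has no critical point, so it is negative in $D$. Together with part 1, this proves part 2. Finally, the norm in part 3 is at most $C(\tau^{-1}m+\tau^{-2})$, and $m\ge c\tau^{-3/2}$. ∎

### The main step

**Proposition 3.** *Let $v,v'$ be incident fields with $v\simeq_1b$ and $v'\simeq_1b$. Suppose that $b\ne0$ and $\zeta\cdot b=0$ at every point of $\overline D$. Then $|I(v,v')|\asymp\tau^2m^2$.*

*Proof.* Divide $v$ and $v'$ by $\tau m$, keeping their names. We must show that $|I(v,v')|\asymp1$.

*Step 1: the leading strain.* By (3) and Lemma 2, both fields are bounded in $H^1(D)$, which already gives the upper bound. Moreover,
$$v,\quad v',\quad \varepsilon(v)-F,\quad \varepsilon(v')-F\ \longrightarrow\ 0\quad\text{in }L^2(D),$$
where
$$F=m^{-1}e^{\tau\Phi}S\ \text{ in }D,\qquad F=0\ \text{ outside }D,\qquad S=\tfrac12(b\otimes\zeta+\zeta\otimes b).$$
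We have $|S|^2=\frac12(|b|^2|\zeta|^2+|b\cdot\bar\zeta|^2)\ge c$. By Lemma 2,
$$\int_D|F|^2\asymp1,\qquad \int_K|F|^2\to0\quad\text{for every compact }K\subset D.\tag{7}$$
Since $\operatorname{tr}S=\zeta\cdot b=0$, we also have $AF=2\mu F$ and $QF=2\mu_DF$.

*Step 2: compactness.* The family $v$ is bounded in $H^1(D)$ and tends to zero in $L^2(D)$, so it tends weakly to zero in $H^1(D)$. Bounded linear maps preserve weak convergence, so by (5), $w\rightharpoonup0$ in $H^1(B)$. By Rellich's compactness theorem, $w\to0$ in $L^2(B)$. Also, $W=\varepsilon(w)$ is bounded in $L^2(B)$.

*Step 3: the energy identity.* Fix $\chi\in C_c^\infty(B)$ with $\chi\ge0$ and $\chi=1$ on $D$. Take $\phi=\chi w$ in (4). Every term containing an undifferentiated $w$ tends to zero, so
$$\mathcal E:=\int\chi\,AW:\overline W=-\int_D2\mu_D\,F:\overline W+o(1).\tag{8}$$
Here $\mathcal E$ is real and nonnegative. By (6) and the symmetry of $Q$,
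$$-I(v,v')=\int_D2\mu_D\,(F+W):\overline F+o(1).$$
Inserting the complex conjugate of (8) gives
$$-I(v,v')=\int_D2\mu_D|F|^2-\mathcal E+o(1).\tag{9}$$

*Step 4: the sign.* For a negative jump, and in particular for a cavity, (7), (9) and $\mathcal E\ge0$ give $\operatorname{Re}I(v,v')\ge c$.

For a positive jump, put $\theta=\mu_D/\mu$, so that $A(\theta F)=2\mu_DF$. Expanding the square and using (8),
$$0\le\int\chi\,A(W+\theta F):\overline{(W+\theta F)}=-\mathcal E+\int_D\frac{2\mu_D^2}{\mu}|F|^2+o(1).$$
Hence, by (9) and (7),
$$-\operatorname{Re}I(v,v')\ge\int_D\frac{2\mu_0\mu_D}{\mu}|F|^2+o(1)\ge c .\qquad∎$$

### Conclusion

It remains to read off leading amplitudes with (3).

(a) We have
$$\tau^{-1}\nabla U_p\simeq_1a\,\zeta,\qquad \tau^{-1}\operatorname{curl}(U_s\beta)\simeq_1a\,\zeta\times\beta .$$
Both amplitudes have zero product with $\zeta$. Neither vanishes, since $\beta$ cannot be parallel to both $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Proposition 3 gives $\tau^{-2}|I_{jj}|\asymp\tau^2m^2$.

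(b) By (1), $u_s=\kappa_s^{-2}\operatorname{curl}\operatorname{curl}V$. Therefore
$$\tau^{-2}u_s\simeq_1\kappa_s^{-2}\,\zeta\times(\zeta\times b)=\kappa_s^{-2}(\zeta\cdot b)\,\zeta .$$
This amplitude is nowhere zero and has zero product with $\zeta$. On the other hand,
$$\tau^{-2}u=\tau^{-1}\big(\tau^{-1}V+\tau^{-1}\nabla g\big)\simeq_10 .$$
So $-\tau^{-2}u_p=\tau^{-2}u_s-\tau^{-2}u$ has the same leading amplitude as $\tau^{-2}u_s$. Proposition 3 applies to any pair of these two fields and gives $\tau^{-4}|I_{jl}|\asymp\tau^2m^2$.

Part 1 of Lemma 2 gives the remaining inequalities. This proves Theorem 1. ∎

## 4. Construction of the probes

**Lemma 4.** *Let $q$ be smooth on $[\xi_0,\xi_1]$, and let $M\ge1$ be an integer. Put $f_0=1$ and choose $f_1,f_2,\dots$ with $2f_{j+1}'=f_j''+qf_j$. If $\operatorname{Re}\eta\ge0$ and $|\eta|$ is large, then $y''+qy=\eta^2y$ has a solution*
$$y=e^{-\eta\xi}\Big(\sum_{j<M}\eta^{-j}f_j+r\Big),\qquad |r^{(l)}|\le C_l|\eta|^{l-M}\quad(l\ge0).$$

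*Proof.* After substitution the sum telescopes, and the equation becomes
$$r''=2\eta r'-G,\qquad G=qr+2\eta^{1-M}f_M' .$$
This holds if
$$r(\xi)=\int_\xi^{\xi_1}\frac{e^{-2\eta(\sigma-\xi)}-1}{2\eta}\,G(\sigma)\,d\sigma .$$
The kernel is bounded by $1/|\eta|$. For large $|\eta|$, the contraction principle in $C([\xi_0,\xi_1])$ gives a solution with $r=O(|\eta|^{-M})$. Differentiating the integral gives $r'=O(|\eta|^{1-M})$. The higher bounds follow by induction from $r''=2\eta r'-G$. ∎

**Proposition 5.** *Let $k>0$ and $M\ge2$. Let $\Omega\supset\overline D$ be a bounded open set whose closure, in the logarithmic case, misses the line $x_0+\mathbb R\omega$. For large $\tau$, the equation $(\Delta+k^2)U=0$ has a solution in $\Omega$ of the form*
$$U=e^{\tau\Phi}\Big(\sum_{j<M}\tau^{-j}a_j+r\Big),\qquad \sup_\Omega|\partial^\alpha r|\le C_\alpha\tau^{|\alpha|-M}\quad\text{for all }\alpha.\tag{10}$$
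*The $a_j$ are smooth, and $a_0$ is positive and independent of $k$. Probes as in both parts of Theorem 1 exist.*

*Proof.* For the linear phase, take
$$U=\exp\big(\tau(x\cdot\rho-t)+i\sqrt{\tau^2+k^2}\;x\cdot\rho^\perp\big).$$
Then $e^{-\tau\Phi}U$ is smooth in $(x,1/\tau)$ up to $1/\tau=0$, where it equals $1$. Taylor's formula gives (10).

For the logarithmic phase, put $\xi=\log|x-x_0|$, so that $\ell=e^\xi\sin\psi$. For $Y=Y(\xi,\psi)$, the Laplacian in spherical coordinates gives
$$(\Delta+k^2)(\ell^{-1/2}Y)=\ell^{-1/2}e^{-2\xi}\Big(Y_{\xi\xi}+k^2e^{2\xi}Y+Y_{\psi\psi}+\frac{Y}{4\sin^2\psi}\Big).$$
On $\overline\Omega$, the variables $\xi$ and $\psi$ stay in compact subintervals of $\mathbb R$ and $(0,\pi)$. Lemma 4, with $\eta=\tau$ and with $\eta=i\tau$, gives solutions of
$$y_1''+k^2e^{2\xi}y_1=\tau^2y_1,\qquad y_2''+\frac{y_2}{4\sin^2\psi}=-\tau^2y_2 .$$
Then $U=e^{\tau t}\ell^{-1/2}y_1(\xi)y_2(\psi)$ solves the Helmholtz equation and has the form (10), with $a_0=\ell^{-1/2}$.

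Now take $M=4$, and let $U_p,U_s$ be the solutions for $k=\kappa_p,\kappa_s$. They satisfy the hypotheses of Theorem 1(a). For part (b), put
$$V=U_s\,\omega,\qquad g=\kappa_s^{-2}\,\omega\cdot\nabla(U_s-U_p).$$
Then
$$u=V+\nabla g=\kappa_s^{-2}\big(\operatorname{curl}\operatorname{curl}(U_s\omega)-\nabla\operatorname{div}(U_p\omega)\big)$$
is an $s$-wave plus a $p$-wave, hence an incident field. We have $V\simeq_3a_0\omega$, and $\zeta\cdot a_0\omega\ne0$ by (2).

The leading terms of $U_s$ and $U_p$ cancel, so $\tau(U_s-U_p)$ has an expansion of the form (10) with $M=3$. The operator $\tau^{-1}\omega\cdot\nabla$ preserves such expansions. Hence $g$ has one too, and in particular $g\simeq_2b'$ for some $b'$. ∎

## 5. The indicator is determined by one block of the far field

A radiating field satisfies
$$w(x)=\sum_{l\in\{p,s\}}\frac{e^{i\kappa_l|x|}}{|x|}\,w_l^\infty\Big(\frac{x}{|x|}\Big)+O(|x|^{-2}).$$
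For $d\in\mathbb S^2$, let $\Pi_p(d)=d\otimes d$ and $\Pi_s(d)=\mathrm{Id}-d\otimes d$. For $f\in L^2(\mathbb S^2)^3$, define the Herglotz wave
$$H_jf(x)=\int_{\mathbb S^2}e^{i\kappa_jx\cdot d}\,\Pi_j(d)f(d)\,ds(d).$$
Let $\mathcal F_{jl}f$ be the pattern $w_l^\infty$ produced by the incident field $H_jf$. By superposition, $\mathcal F_{jl}$ is the integral operator whose kernel is the $l$-part of the far field of incident plane $j$-waves. This is the $(j,l)$ block of the data.

We use two classical facts.

- **Betti's far-field formula** (see [1]). If $v'=he^{i\kappa_lx\cdot d}$ with $h=\Pi_l(d)h$, then $I(v,v')=4\pi\gamma_l\,w_l^\infty(d)\cdot\bar h$.
- **Rellich's lemma** (see [3]). A radiating solution of the Helmholtz equation in a connected exterior domain vanishes if its far field vanishes.

**Proposition 6.** *Let $v$ be a $j$-wave and $v'$ an $l$-wave. There are densities with $H_jf_N\to v$ and $H_lh_{N'}\to v'$ in $H^1(D)$. For any such densities,*
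$$I(v,v')=4\pi\gamma_l\lim_{N,N'\to\infty}\int_{\mathbb S^2}\mathcal F_{jl}f_N\cdot\overline{h_{N'}}\,ds .$$

Up to a nonzero constant factor, the right side is the far-field definition of the indicators in [10, Section 2.3].

*Proof.* For Herglotz waves, the identity follows by integrating Betti's formula over $d$. It passes to the limit because $I$ is bounded in the $H^1(D)$ norms. It remains to prove the approximation.

First let $U$ be a scalar solution of $(\Delta+k^2)U=0$ near $\overline D$. Let $L$ be a continuous linear functional on $H^3(D)$ that annihilates every function $\int_{\mathbb S^2}e^{ikx\cdot d}f(d)\,ds(d)$. Then $L(e^{ikx\cdot d})=0$ for all $d$. Regard $L$ as a distribution supported in $\overline D$, and put
$$Z=\frac{e^{ik|x|}}{4\pi|x|}*L .$$
The far field of $Z$ is zero, so $Z$ is supported in $\overline D$ by Rellich's lemma. Since $L=-(\Delta+k^2)Z$, we get $L(U)=-Z\big((\Delta+k^2)U\big)=0$. By Hahn–Banach, $U$ is an $H^3(D)$ limit of scalar Herglotz functions.

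Apply this to each component of $v$, with $k=\kappa_j$, and then apply the operator in (1) that defines the $j$-part. That operator is bounded from $H^3(D)$ to $H^1(D)$, fixes $v$, and multiplies each density by $\Pi_j(d)$. The same argument applies to $v'$. ∎

The densities can be chosen without knowing $D$. One approximates on any known larger Lipschitz set with connected exterior, near whose closure the probe is defined.

## 6. Remarks

**The powers of $\tau$ are sharp.** Let $D$ be a cube, take a linear phase, and let $\delta=0$. Then $m^2\asymp\tau^{-1}$ if $\rho$ is normal to a face, and $m^2\asymp\tau^{-3}$ if $\rho$ is along a main diagonal. So both ends of the ranges in Theorem 1 are attained.

**Pointwise positivity of the jump is not enough.** Let $d(x)=\operatorname{dist}(x,\partial D)$, and take $\lambda=\lambda_0$ and $\mu_D=e^{-1/d}$ in $D$. For the linear phase with $\delta=0$,
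$$\mu_D|e^{\tau\Phi}|\le e^{-1/d-\tau d}\le e^{-2\sqrt\tau}.$$
For the explicit linear probe, (5) and (6) then give $|I_{pp}|\le C\tau^4e^{-2\sqrt\tau}$, so no polynomial lower bound holds.

**Estimate (5) needs no unique continuation inside a rough inclusion.** Let $\Lambda$ be the exterior Dirichlet-to-Neumann map on $\partial B$. By [2, Section 2], problem (4), truncated to $B$ by means of $\Lambda$, is Fredholm of index zero. Also, $\operatorname{Im}\int_{\partial B}\Lambda z\cdot\bar z=0$ forces $z=0$ on $\partial B$.

Hence any $z$ in the kernel of the problem or of its adjoint extends by zero to a solution. By analyticity it vanishes outside $\overline D$. For a cavity this means $z=0$. For an inclusion it gives $\mathcal Q(v,z)=\mathcal A(v,z)-\mathcal A_0(v,z)=0$. So (4) is always solvable, and $w$ is unique outside $D$. The solution orthogonal to the kernel is linear in $v$ and satisfies (5).
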